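\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\one}{\mathbf 1}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ainv}{\mathcal A^{\mathrm{inv}}}

\begin{document}

\title[Weil Representations of Arbitrary Discriminant Forms]{Scalar-Valued Modular Forms and Weil Representations of Arbitrary Discriminant Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every discriminant form $D$, we identify the $\Aut(D)$-invariant modular forms for the Weil representation of $D$ with finite tuples of scalar-valued modular forms, subject to $\epsilon$-conditions each of which comes from a single Jordan component. Nothing is assumed about the level, the signature or the $2$-adic components, and the result holds for Siegel modular forms of every degree. For the transitive discriminant forms treated by Y.~Zhang, the tuple has one entry and the map is his isomorphism.
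\end{abstract}

\maketitle

\section*{Introduction}

Modular forms for the Weil representation $\rho_D$ of a discriminant form $D$ are the input of Borcherds' theta lifts \cite{Bo}. They have many components, and one would like to replace them by scalar-valued forms. The model is the case $|D|=2$, where summing the components gives an isomorphism onto Kohnen's plus space \cite{Ko,EZ}. Ibukiyama \cite{Ib} extended this case to Siegel modular forms.

For larger $D$, the natural object is the space $\Ainv(k,\rho_D)$ of forms invariant under $\Aut(D)$. Bruinier and Bundschuh \cite{BB} described it by a sign condition on the Fourier coefficients of a scalar-valued form when $|D|$ is an odd prime, and Zhang \cite{Z1,Z2} did so for discriminant forms coming from quadratic fields. For square-free level $N$, Scheithauer \cite[Corollary 5.5]{S2} showed that every invariant form is lifted from $\Gamma_0(N)$. In half-integral weight, the main theorem of \cite{Z3} gives an isomorphism when $D$ is transitive, hence anisotropic, and has $2$-component $2^{+1}_{\pm1}$. Later, Schwagenscheidt and Williams \cite{SW} used twisted component sums to include the antisymmetric forms for $|D|=p$ and $2p$, and M\"uller \cite{M1} studied which forms are induced from isotropic subgroups. All of these isomorphisms put strong restrictions on $D$.

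The purpose of this paper is to remove every hypothesis on $D$ from the main theorem of \cite{Z3}, and to do so in every degree $g$. We introduce a finite set $\mathcal W$ of \emph{chains} of lattices, on which the metaplectic group $\Gamma$ acts. If $g=1$ and $D$ has odd exponent $p^n$, a chain is a walk of length $n$ from the origin of the Bruhat--Tits tree, with backtracking allowed. Each chain $w$ gives a twisted component sum $f_w$ of a vector-valued form, and we prove (Theorem \ref{main}) that these sums define an isomorphism
\[
\Ainv(k,\rho_D)\ \simeq\ \Big\{(f_w)\in\bigoplus_{w\in\mathcal W/\Gamma}\mathrm A(\Gamma_w,k,\nu_w)\ \text{ satisfying the $\epsilon$-condition}\Big\}.
\]
The $\epsilon$-condition is local: each of its equations compares chains that differ in one entry. In degree one it is read off from the values that a single Jordan component fails to represent modulo $p$, and it is empty if all Jordan components up to the exponent have rank at least $5$. We also give the multipliers $\nu_w$ in degree one, and the inverse map in all degrees. Tuples cannot be avoided. We exhibit discriminant forms for which the number of entries grows exponentially with $n$ and is the least possible.

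The vectors that we attach to chains are the classical fixed vectors of Lagrangian subgroups of a finite Heisenberg group \cite{We,Mu}. That they span the $\Aut(D)$-invariants is analogous to results of Nebe, Rains and Sloane \cite{NRS} and of M\"uller and Scheithauer \cite{MS} on the invariants of $\Gamma$. Our proof of this uses Lov\'asz's idea of recognizing a finite structure by counting homomorphisms \cite{Lo}, with the counts expressed by Gauss sums; Gauss sums already serve as invariants of linking forms in \cite{KK}. The main work is to determine the linear relations among these vectors, especially at the prime $2$.

The paper is arranged as follows. Section 1 fixes notation. We define chains and their Gaussians in Section 2, prove that the Gaussians span the invariant vectors in Section 3, and find their relations in Section 4. The isomorphism is established in Section 5 and made explicit in degree one in Section 6. The last section contains examples.

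\section{Preliminaries}

\subsection{Discriminant forms}
For background see \cite{CS,S1}. Let $D$ be a finite abelian group with a nondegenerate quadratic form $q\colon D\to\Q/\Z$ and bilinear form $(\beta,\gamma)=q(\beta+\gamma)-q(\beta)-q(\gamma)$. We write $N$ for its level, $r$ for its signature, $D_p$ for its $p$-component, $D[m]$ for its $m$-torsion and $\Aut(D)$ for its group of isometries. Put $e(x)=e^{2\pi ix}$.

A \emph{modulus} is a prime power $m>1$ dividing the exponent of $D$, and $p$ denotes the prime dividing $m$. Any term or condition with index $pm$ is to be omitted if $pm$ is not a modulus. Fix a Jordan decomposition $D=\bigoplus_mE_m$ over the moduli, where $E_m$ is free over $\Z/m\Z$ and may be zero.

On $D[m]$ the function $mq$ is additive with values in $\frac12\Z/\Z$. It vanishes if $m$ is odd, and it vanishes on $D[m]\cap E_{m'}$ for $m'\ne m$. We call $m$ \emph{marked} if $mq\neq0$ on $D[m]$, that is, if $E_m$ is an odd $2$-adic Jordan component. In that case we choose $\xi_m\in E_m$ with
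\[
mq(\gamma)=\tfrac m2(\xi_m,\gamma)\qquad(\gamma\in E_m).
\]
This element has order $m$. For unmarked $m$ put $\xi_m=0$.

Fix $g\geq1$. For $\gamma\in D$, $\delta\in D^g$ and a row vector $a\in\Z^g$, write $\gamma a=(a_j\gamma)_j\in D^g$ and $\delta\cdot a=\sum_ja_j\delta_j\in D$. For a symmetric integral matrix $B$ put $q_B(\delta)=\sum_jB_{jj}q(\delta_j)+\sum_{i<j}B_{ij}(\delta_i,\delta_j)$. Then
\begin{equation}\label{shift}
q_B(\delta+\gamma a)=q_B(\delta)+(a\cdot aB)q(\gamma)+(\gamma,\delta\cdot aB).
\end{equation}
Given $m$ and a lattice $m\Z^g\subset X\subset\Z^g$, let $X^\perp=\{b\in\Z^g\colon X\cdot b\subset m\Z\}$, and let $E_mX$ be the group generated by the $\gamma a$ with $\gamma\in E_m$, $a\in X$. Since $E_m$ is free over $\Z/m\Z$,
\begin{equation}\label{dual}
E_mX=\{\delta\in E_m^g\colon \delta\cdot X^\perp=0\}.
\end{equation}

\subsection{Modular forms}
We regard $\C[D^g]=\bigotimes_m\C[E_m^g]$ as the space of functions on $D^g$, with $\langle\varphi,\varphi'\rangle=\sum_\delta\varphi(\delta)\overline{\varphi'(\delta)}$. The characteristic function of a set $H$ is $\one_H$. Let $\Gamma=\mathrm{Mp}_{2g}(\Z)$. The Weil representation $\rho_D$ is the unitary representation of $\Gamma$ given, on the standard lifts of $T_B=\left(\begin{smallmatrix}I&B\\0&I\end{smallmatrix}\right)$ and $S=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$, by
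\[
\rho_D(T_B)\varphi=e(q_B)\varphi,\qquad
(\rho_D(S)\varphi)(\delta)=\frac{e(-gr/8)}{|D|^{g/2}}\sum_{\eta\in D^g}e\Big(-\sum_j(\delta_j,\eta_j)\Big)\varphi(\eta);
\]
see \cite{Bo,BZ,M2}. The kernel of $\Gamma\to\mathrm{Sp}_{2g}(\Z)$ acts by scalars, and $\rho_D$ commutes with $\Aut(D)$.

Let $k\in\frac12\Z$. The space $\Ainv(k,\rho_D)$ consists of the holomorphic functions $F=(F_\delta)$ on the Siegel upper half space, with values in $\C[D^g]^{\Aut(D)}$, such that $F|_kA=\rho_D(A)F$ for $A\in\Gamma$. For a character $\nu$ of a subgroup $\Gamma'$ of finite index, $\mathrm A(\Gamma',k,\nu)$ consists of the holomorphic scalar-valued $f$ with $f|_kA=\nu(A)f$ for $A\in\Gamma'$. If $g=1$, we require meromorphy at the cusps in both cases.

\subsection{Heisenberg operators}
Let $\Lambda=\Z^g\oplus\Z^g$, with the form $[(a,b),(a',b')]=a\cdot b'-a'\cdot b$ and the right action of $\Gamma$. For $\gamma\in D$ and $u=(a,b)\in\Lambda$ define
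\[
(\pi(\gamma,u)\varphi)(\delta)=e\big((a\cdot b)q(\gamma)+(\gamma,\delta\cdot b)\big)\,\varphi(\delta+\gamma a).
\]
Direct calculation gives
\begin{equation}\label{heis}
\begin{gathered}
\pi(\gamma,u)\pi(\gamma',u)=\pi(\gamma+\gamma',u),\qquad \pi(n\gamma,u)=\pi(\gamma,nu),\\
\pi(\gamma,u)\pi(\gamma,u')=e([u,u']q(\gamma))\,\pi(\gamma,u+u'),\\
\pi(\gamma,u)\pi(\gamma',u')=e([u,u'](\gamma,\gamma'))\,\pi(\gamma',u')\pi(\gamma,u).
\end{gathered}
\end{equation}
Moreover
\begin{equation}\label{equiv}
\rho_D(A)^{-1}\pi(\gamma,u)\rho_D(A)=\pi(\gamma,uA)\qquad(A\in\Gamma).
\end{equation}
For $T_B$ this is \eqref{shift}, and for $S$ it follows from the substitution $\eta\mapsto\eta+\gamma b$.

\section{Chains of Lattices and Their Gaussians}

An \emph{$m$-lattice} is a lattice $m\Lambda\subset W\subset\Lambda$ such that $W/m\Lambda$ is its own orthogonal complement in $\Lambda/m\Lambda$. Equivalently, $[W,W]\subset m\Z$ and $W$ has index $m^g$; equivalently again, $\frac1m[\,,]$ is integral and unimodular on $W$.

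Put $W_1=\Lambda$. A \emph{chain} $w$ has one \emph{entry} $(W_m,\theta_m)$ for each modulus $m$, as follows.
\begin{itemize}
\item $W_m$ is an $m$-lattice contained in $W_{m/p}$. By duality, $pW_{m/p}\subset W_m$.
\item If $m$ is unmarked, $\theta_m=0$. If $m$ is marked, $\theta_m\colon W_m\to\Z/2\Z$ satisfies
\[\theta_m(u+u')=\theta_m(u)+\theta_m(u')+[u,u']/m\]
and vanishes on $2W_{m/2}$ and on $W_{2m}$.
\end{itemize}
For marked $m$, the map $\theta_m$ is thus a quadratic form on the symplectic $\mathbb F_2$-space $W_m/2W_m$. The chains form a finite set $\mathcal W$ on which $\Gamma$ acts from the right. The stabilizer $\Gamma_w$ of a chain is the preimage of a congruence subgroup. Put
\[
\pi^w_m(\gamma,u)=e\big(\theta_m(u)\,mq(\gamma)\big)\pi(\gamma,u)\qquad(\gamma\in D[m],\ u\in W_m).
\]

\begin{Lem}\label{line}
(1) The vectors of $\C[E_m^g]$ fixed by all $\pi_m^w(\gamma,u)$ with $\gamma\in E_m$, $u\in W_m$ form a line $\C v_{w,m}$.

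(2) If $w,w'$ are chains with $\theta_m=\theta'_m$ on $W_m\cap W_m'$, then $\langle v_{w,m},v_{w',m}\rangle\ne0$.

(3) The vector $v_w=\bigotimes_mv_{w,m}$ spans the subspace of $\C[D^g]$ fixed by all $\pi_m^w(\gamma,u)$, where $m$ is any modulus, $\gamma\in D[m]$ and $u\in W_m$.
\end{Lem}
\begin{proof}
Write $E=E_m$. By \eqref{heis} the operators in (1) commute, are multiplicative in each argument, and are trivial for $u\in m\Lambda\subset pW_{m/p}$. So they define a representation of $G=E\otimes(W_m/m\Lambda)$. As $E$ is free over $\Z/m\Z$, this is a subgroup of order $|E|^g$ of $E\otimes\Lambda=E^g\oplus E^g$. Up to a scalar, an element $(\alpha,\beta)$ acts as translation by $\alpha$ followed by multiplication by the character defined by $\beta$. Its trace vanishes unless $\alpha=\beta=0$. Hence the projection onto the $G$-invariants has trace $1$.

In (2), the two representations agree on $G\cap G'=E\otimes((W_m\cap W_m')/m\Lambda)$. So the product of the two projections has trace $|G\cap G'|/|E|^g\neq0$.

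For (3), we check that the additional operators are among those already used. Let $m'\neq m$ be a power of $p$ and $\gamma\in D[m]\cap E_{m'}$, so that $mq(\gamma)=0$. If $m'<m$, then $u\in W_{pm'}$ and $\pi^w_m(\gamma,u)=\pi^w_{m'}(\gamma,u)$. If $m'>m$, then $\gamma=\frac{m'}m\gamma'$ with $\gamma'\in E_{m'}$, and $\frac{m'}mu\in pW_{m'/p}$. Thus $\pi^w_m(\gamma,u)=\pi^w_{m'}(\gamma',\frac{m'}mu)$.
\end{proof}

We call $v_w$ the \emph{Gaussian} of $w$. To find its support, let $X_m$ be the projection of $W_m$ to the first summand of $\Lambda$, and let $Y_m=\{b\colon(0,b)\in W_m\}$. Then $Y_m=X_m^\perp$. The map $b\mapsto\frac12\theta_m(0,b)$ is a character of $Y_m/m\Z^g$, so there is a unique $h_m\in\Z^g/X_m$ with
\[
\tfrac12\theta_m(0,b)\equiv h_m\cdot b/m\pmod 1\qquad(b\in Y_m).
\]
We use the same letter for a representative of $h_m$, and put $X_1=\Z^g$, $h_1=0$. For marked $m$, the vanishing of $\theta_m(0,\cdot)$ on $2Y_{m/2}$ and on $Y_{2m}$ says that $h_m\in X_{m/2}$ and $2h_m\in X_{2m}$. Therefore, for all moduli,
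\begin{equation}\label{type}
X_m+\Z h_m\subset X_{m/p},\qquad p(X_{m/p}+\Z h_{m/p})\subset X_m.
\end{equation}
A \emph{type} is any family $\ft=(X_m,h_m)_m$ satisfying \eqref{type}, with $h_m=0$ for unmarked $m$. Every type belongs to a chain, namely to the \emph{split chain} with $W_m=X_m\oplus X_m^\perp$ and, for marked $m$, $\theta_m(a,b)=(a+2h_m)\cdot b/m$. Put
\[
H_m=\xi_mh_m+E_mX_m,\qquad H_\ft=\prod_mH_m\subset D^g.
\]

The defining property of $v=v_{w,m}$ is that, for $\gamma\in E_m$ and $(a,b)\in W_m$,
\begin{equation}\label{transl}
v(\delta+\gamma a)=e\big(-(a\cdot b+m\theta_m(a,b))q(\gamma)-(\gamma,\delta\cdot b)\big)\,v(\delta).
\end{equation}
Taking $a=0$ and using \eqref{dual}, we see that $v$ is supported in $H_m$. Then \eqref{transl} shows that $|v|$ is constant on $H_m$. We choose $v_{w,m}$, depending only on the entry at $m$, so that this constant is $1$. For the split chain we may and do take $v_w=\one_{H_\ft}$.

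\begin{Lem}\label{product}
If the pointwise product $v_wv_{w'}$ is nonzero, it is a multiple of the Gaussian of the chain $w''=w*w'$ given by
\begin{gather*}
W''_m=\{(a,b+b')\colon (a,b)\in W_m,\ (a,b')\in W'_m\},\\
\theta''_m(a,b+b')=\theta_m(a,b)+\theta'_m(a,b').
\end{gather*}
We have $X''_m=X_m\cap X'_m$, $h''_m\equiv h_m \bmod X_m$ and $h''_m\equiv h'_m\bmod X'_m$. If the entry of $w'$ at $m$ is the split one attached to $(X_m,h_m)$, then $w''$ and $w$ have the same entry at $m$. The chains of type $\ft$ form an abelian group $\mathcal W_\ft$ under $*$.
\end{Lem}
\begin{proof}
We have $[W_m'',W_m'']\subset m\Z$. The first projection of $W''_m$ has image $X_m\cap X'_m$ and kernel $Y_m+Y'_m=(X_m\cap X'_m)^\perp$, so $W_m''$ has index $m^g$. The identity
\[
\pi(\gamma,(a,b+b'))(v_wv_{w'})=\pi(\gamma,(a,b))v_w\cdot\pi(\gamma,(a,b'))v_{w'},
\]
applied with $mq(\gamma)=\frac12$, shows that $\theta''_m$ is well defined for marked $m$. The conditions on a chain are inherited from $w$ and $w'$, and the same identity shows that $v_wv_{w'}$ is fixed by all $\pi^{w''}_m(\gamma,u)$. The other assertions follow from the formulas. The identity of $\mathcal W_\ft$ is the split chain, and inversion is induced by $(a,b)\mapsto(a,-b)$.
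\end{proof}

\section{Invariant Vectors}

\begin{Prop}\label{invariant}
Every Gaussian is invariant under $\Aut(D)$.
\end{Prop}
\begin{proof}
By Lemma \ref{line}(3), $\Aut(D)$ acts on $v_w$ through a character $\chi_w$. Gaussians that are not orthogonal have the same character. So by Lemma \ref{line}(2), $\chi_w$ depends only on the entries at powers of $2$. Let $m$ be an even modulus and suppose that $\chi_w$ depends only on the entries at $2,4,\dots,m$. We show that it does not depend on the entry at $m$.

Fix the entries below $m$. Let $(W,\theta)$ and $(W',\theta')$ be two entries at $m$ compatible with them. These have a common continuation: take $W_{2m}=2W_{m/2}$, $W_{4m}=2W$, and $W_{4n}=2W_n$ for $n\ge 2m$. Indeed, the form $\theta_{2m}$, if needed, must vanish on the two Lagrangian subspaces given by $2W$ and $2W'$. Such a form exists, because any two Lagrangian subspaces are spanned by parts of one symplectic basis. Each later form must vanish on a single Lagrangian subspace. By Lemma \ref{line}(2), the two entries therefore give the same character if $\theta=\theta'$ on $W\cap W'$. This settles the case of unmarked $m$.

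Let $m$ be marked. The possible $W$ correspond to the Lagrangian subspaces of $W_{m/2}/2W_{m/2}$, required to be totally singular if $m/2$ is marked. Each has a complement of the same kind. For such a pair $W\cap W'=2W_{m/2}$, where $\theta$ and $\theta'$ both vanish. Hence for given $W$ the character is independent of $\theta$. For arbitrary $W$ and $W'$, the difference $\theta-\theta'$ is a linear form on $(W\cap W')/2W_{m/2}$. Extending it to $W/2W_{m/2}$ and subtracting it from $\theta$, we can make $\theta$ and $\theta'$ agree on $W\cap W'$. So the character is also independent of $W$.

By descending induction all $\chi_w$ are equal. The split chain with all $X_m=\Z^g$ has Gaussian $\one_{D^g}$, so they are trivial.
\end{proof}

\begin{Prop}\label{span}
The Gaussians span $\C[D^g]^{\Aut(D)}$.
\end{Prop}
\begin{proof}
Let the entries of $x^0\in D^l$ generate $D$. For a symmetric integral matrix $B$ of size $l+g$ put
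\[
G_B(\delta)=\sum_{x\in D^l}e(q_B(x,\delta))\qquad(\delta\in D^g).
\]
Fix $\delta^0\in D^g$. The average of $e(-q_B(x^0,\delta^0))G_B(\delta)$ over $B$ modulo $N$ counts the $x$ for which the entries of $(x,\delta)$ have the same norms and inner products as those of $(x^0,\delta^0)$. For such an $x$, the two tuples define maps $\alpha,\alpha^0\colon\Z^{l+g}\to D$ that pull $q$ back to the same form. The radical of the pulled-back bilinear form equals $\ker\alpha^0$ and contains $\ker\alpha$. Comparing orders, we find that $\alpha$ is surjective with the same kernel. Thus $(x,\delta)=\sigma(x^0,\delta^0)$ for a unique $\sigma\in\Aut(D)$. The average is therefore a positive multiple of the characteristic function of the orbit of $\delta^0$. It suffices to show that each nonzero $G_B$ is a multiple of a Gaussian.

Define
\[
W_m=\{(a,b)\in\Lambda\colon (n,a)B\equiv(0,-b)\bmod m\text{ for some }n\in\Z^l\}.
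\]
In the symplectic module $(\Z/m\Z)^{2(l+g)}$, the submodule $L=\{(z,-zB)\}$ is its own orthogonal complement, and $J=\{((n,0),0)\}$ is isotropic with $J^\perp/J=\Lambda/m\Lambda$. We have
\[
(L\cap J^\perp+J)^\perp=(L+J)\cap J^\perp=L\cap J^\perp+J.
\]
The image of this module in $J^\perp/J$ is $W_m/m\Lambda$. So $W_m$ is an $m$-lattice, and clearly $W_m\subset W_{m/p}$.

Let $u=(a,b)\in W_m$, with $z=(n,a)$ as in the definition. Then $\kappa=(z\cdot zB+a\cdot b)/m$ is an integer. For $\gamma\in D[m]$, the substitution $x\mapsto x+\gamma n$ and \eqref{shift} give
\[
\pi(\gamma,u)G_B=e(\kappa\, mq(\gamma))\,G_B.
\]
Suppose that $m$ is marked. Taking $mq(\gamma)=\frac12$, we see that $\theta_m(u)=\kappa\bmod 2$ depends only on $u$, and by \eqref{heis} it satisfies the required addition formula. If $u\in W_{2m}$ or $u\in2W_{m/2}$, then $z$ can be chosen so that $2m$ divides $z\cdot zB+a\cdot b$, so $\theta_m(u)=0$. We have obtained a chain $w$, and $G_B\in\C v_w$ by Lemma \ref{line}(3).
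\end{proof}

\section{Linear Relations among Gaussians}

A \emph{pencil at $m$} is the set of all chains that agree with a given chain at every modulus other than $m$. A \emph{relation} is a family $(c_w)_{w\in\mathcal W}$ of complex numbers with $\sum c_wv_w=0$. It is a \emph{pencil relation} if it is supported on one pencil. For a pencil at $m$ this means that $\sum c_wv_{w,m}=0$ in $\C[E_m^g]$. We shall prove that pencil relations span all relations.

Fix a type $\ft$ and put
\[
X_m^0=X_{pm}+pX_{m/p},\qquad X_m^-=X_m^0+\Z h_{pm}+\Z\, ph_{m/p}.
\]
By \eqref{type}, $p(X_m+\Z h_m)\subset X_m^0\subset X_m^-\subset X_m$. A \emph{contraction of $\ft$ at $m$} is obtained by replacing $(X_m,h_m)$ with a pair $(X',h')$ such that
\[
X_m^-\subset X'\subsetneq X_m,\qquad h'\equiv h_m\bmod X_m,
\]
and $h'=0$ if $m$ is unmarked. It is again a type. Let $P_m$ be the complement in $H_m$ of all the resulting sets $\xi_mh'+E_mX'$. It is a union of cosets of $E_mX_m^-$, possibly empty. Put $P_\ft=\prod_mP_m$.

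\begin{Lem}\label{nakayama}
Let $K_m\subset X_m$ be subgroups, with $K_1=X_1$. If $K_{pm}+pK_{m/p}\subset K_m$ and $X_m=K_m+X_m^0$ for all moduli, then $K_m=X_m$ for all moduli.
\end{Lem}
\begin{proof}
We have $X_m\subset K_m+pX_{m/p}$ by descending induction. This is the hypothesis for the largest modulus divisible by $p$, and if it holds for $pm$, then
\[X_m\subset K_m+K_{pm}+pX_m+pX_{m/p}=K_m+pX_{m/p}.\]
Ascending induction now gives $X_m\subset K_m+pK_{m/p}=K_m$.
\end{proof}

Define the \emph{size} of $\ft$ to be $\prod_m[X_m:m\Z^g]$.

\begin{Lem}\label{triangular}
If $H_{\ft'}$ meets $P_\ft$, then $\ft'=\ft$ or $\ft'$ has larger size than $\ft$.
\end{Lem}
\begin{proof}
By Lemma \ref{product}, $H_\ft\cap H_{\ft'}=H_{\ft''}$ for a type $\ft''=(K_m,h''_m)$, where $K_m=X_m\cap X_m'$ and $h_m''$ represents both $h_m$ and $h_m'$. If $K_m+X_m^-\neq X_m$, then $(K_m+X_m^-,h''_m)$ defines a contraction, and $H_{\ft''}$ misses $P_\ft$. So $X_m=K_m+X_m^-$. Since $h''_{pm}$ and $ph''_{m/p}$ lie in $K_m$, we get $X_m=K_m+X_m^0$. Lemma \ref{nakayama} gives $X_m\subset X'_m$ for all $m$. If equality holds throughout, then $\ft'=\ft''=\ft$.
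\end{proof}

For $w\in\mathcal W_\ft$ put $W_m^0=\{(a,b)\in W_m\colon a\in X_m^0\}$. Call $w,w'\in\mathcal W_\ft$ \emph{equivalent} if, for every $m$, they have the same lattice $W_m^0$ and $\theta_m=\theta'_m$ on it. The following lemma is the key step.

\begin{Lem}\label{orthogonal}
If $w,w'\in\mathcal W_\ft$ are not equivalent, then the restrictions of $v_w$ and $v_{w'}$ to $P_\ft$ are orthogonal.
\end{Lem}
\begin{proof}
Suppose that they are not orthogonal. Then for each $m$ there is a coset of $E_mX_m^-$ in $P_m$ over which $\varphi_m=v_{w,m}\overline{v_{w',m}}$ has nonzero sum.

For $a\in X_m$ choose lifts $(a,b)\in W_m$ and $(a,b+c)\in W'_m$. The vector $c$ is determined modulo $Y_m$, so
\[
\beta_m(a,x)=x\cdot c/m\in\Q/\Z\qquad(a,x\in X_m)
\]
is well defined and bilinear. It is symmetric because $[\,,]$ is divisible by $m$ on both $W_m$ and $W'_m$. With $\beta_1=0$, we have
\begin{equation}\label{compat}
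\beta_{m/p}(a,x)=\beta_m(a,px)\qquad(a\in X_m,\ x\in X_{m/p}).
\end{equation}

\emph{Step 1. If $a\in X_m^-$ and $\beta_m(a,X_m^-)=0$, then $\beta_m(a,X_m)=0$. If moreover $m$ is marked, then for all lifts of $a$,}
\begin{equation}\label{step1}
\theta'_m(a,b+c)-\theta_m(a,b)\equiv(a+2h_m)\cdot c/m\pmod 2.
\end{equation}

The assumption gives $m\mid a\cdot c$. Put $\kappa=a\cdot c/m+\theta'_m(a,b+c)-\theta_m(a,b)$. By \eqref{transl},
\[
\varphi_m(\delta+\gamma a)=e\big(\kappa\,mq(\gamma)+(\gamma,\delta\cdot c)\big)\varphi_m(\delta)\qquad(\gamma\in E_m).
\]
Our coset is stable under translation by $\gamma a$, and $\delta\cdot c$ is constant on it. As the sum of $\varphi_m$ is nonzero, the exponential factor is $1$ for every $\gamma$. So for $\delta$ in the coset,
\begin{equation}\label{kappa}
\delta\cdot c=\kappa\tfrac m2\,\xi_m,
\end{equation}
where the right side means $0$ for unmarked $m$.

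Assume that $c\notin Y_m$. Then $X'=\{x\in X_m\colon m\mid x\cdot c\}$ satisfies $X_m^-\subset X'\subsetneq X_m$ and $X'^\perp=Y_m+\Z c$. For unmarked $m$ put $h'=0$. For marked $m$, the inclusion $2(X_m+\Z h_m)\subset X_m^-$ shows that $X_m\cdot c+m\Z=\frac m2\Z$ and that this group contains $h_m\cdot c$. So we can choose $h'\in h_m+X_m$ with $h'\cdot c\equiv\kappa\frac m2\bmod m$. In both cases $(\delta-\xi_mh')\cdot X'^\perp=0$. By \eqref{dual}, $\delta\in\xi_mh'+E_mX'$, contrary to $\delta\in P_m$.

Thus $c\in Y_m$, which is the first claim. It follows that $\delta\cdot c=(h_m\cdot c)\xi_m$. For marked $m$ the element $\xi_m$ has order $m$, so \eqref{kappa} gives $\kappa\equiv2h_m\cdot c/m\bmod 2$. This is \eqref{step1}.

\emph{Step 2. If $a\in X_m^0$ and $\beta_m(a,X_m^0)=0$, then $\beta_m(a,X_m)=0$.}

By Step 1 it is enough to show that $\beta_m(a,2h_{m/2})=0$ if $m/2$ is marked, and that $\beta_m(a,h_{2m})=0$ if $2m$ is marked. Take lifts $(a,b)\in W_m$ and $(a,b+c)\in W'_m$, and note that $m\mid a\cdot c$.

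Let $m/2$ be marked. We have $a\in X_{m/2}^-$, and $\beta_{m/2}(a,X_{m/2})=0$ by \eqref{compat}. So Step 1 applies at $m/2$, with the same lifts. The left side of \eqref{step1} is zero, because $\theta_{m/2}$ vanishes on $W_m$ and $\theta'_{m/2}$ on $W'_m$. Hence $m\mid(a+2h_{m/2})\cdot c$, as required.

Let $2m$ be marked. We have $2a\in X_{2m}^-$, and $\beta_{2m}(2a,X_{2m})=0$ by \eqref{compat}. So Step 1 applies at $2m$, with the lifts $(2a,2b)\in2W_m$ and $(2a,2b+2c)\in2W'_m$. Again the left side of \eqref{step1} is zero. Hence $m\mid(a+h_{2m})\cdot c$, as required.

\emph{Step 3.} Put $K_m=\{x\in X_m\colon\beta_m(x,X_m^0)=0\}$ and $K_1=X_1$. By \eqref{compat}, $K_{pm}+pK_{m/p}\subset K_m$. For $x\in X_m$, Step 2 says that the character $\beta_m(x,\cdot)$ of $X_m^0$ kills the radical of the restriction of $\beta_m$ to $X_m^0$. It therefore equals $\beta_m(x^0,\cdot)$ for some $x^0\in X_m^0$. Thus $X_m=K_m+X_m^0$, and Lemma \ref{nakayama} gives $\beta_m(X_m,X_m^0)=0$.

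Now Step 1 applies to every $a\in X_m^0$. It gives $c\in Y_m$, so $w$ and $w'$ have the same $W_m^0$. Finally, \eqref{step1} says that $\theta'_m(a,b+c)=\theta_m(a,b+c)$. So $w$ and $w'$ are equivalent.
\end{proof}

\begin{Thm}\label{relations}
Every relation among the Gaussians is a sum of pencil relations.
\end{Thm}
\begin{proof}
First, an equivalence class $C\subset\mathcal W_\ft$ is the product of the sets $C_m$ of its entries at $m$. Indeed, for every chain in $C$, the lattices $W_{pm}$ and $pW_{m/p}$ lie in $W_m^0$. Both $W_m^0$ and the restriction of $\theta_m$ to it are constant on $C$. So any choice of one entry from each $C_m$ is a chain, and it lies in $C$.

Let $(c_w)$ be a nonzero relation, and let $\ft$ have maximal size among the types occurring in it. By Lemma \ref{triangular}, the Gaussians of the other types that occur vanish on $P_\ft$. By Lemma \ref{orthogonal}, $\sum_{w\in C}c_wv_w$ then vanishes on $P_\ft$ for each class $C\subset\mathcal W_\ft$. In other words, $(c_w)_{w\in C}$ lies in the kernel of the tensor product of the maps $\C[C_m]\to\C[P_m]$ that send an entry to the restriction of $v_{w,m}$. The kernel of a tensor product of linear maps is the sum of the subspaces obtained by replacing one factor with its kernel. Hence $(c_w)_{w\in C}$ is a sum of families $(c'_w)$, each supported on the intersection of $C$ with a pencil at some $m$, such that $\sum c'_wv_{w,m}$ vanishes on $P_m$.

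For such a family,
\begin{equation}\label{basic}
\Big(\sum_wc'_wv_w\Big)\prod_{\ft'}\big(1-\one_{H_{\ft'}}\big)=0,
\end{equation}
where $\ft'$ runs over the contractions of $\ft$ at $m$. Expand the product. By Lemma \ref{product}, all terms other than $\sum c'_wv_w$ are multiples of Gaussians of chains in the same pencil, with types of smaller size. So \eqref{basic} is a pencil relation. Subtracting these relations from $(c_w)$ removes the type $\ft$ and introduces only types of smaller size. As there are finitely many types, this process ends with the zero relation.
\end{proof}

\begin{Rmk}\label{fourier}
The proof gives explicit generators. Let $U\subset\mathcal W_\ft$ be the subgroup of chains that are equivalent to the split chain and lie in its pencil at $m$. The intersections of classes with pencils at $m$ are the cosets of $U$. Normalize the factors of the Gaussians of type $\ft$ to be $1$ at a fixed point of $H_\ft$. Then every $\delta\in H_m$ defines a character $u\mapsto v_{u,m}(\delta)$ of $U$. The relations are spanned by the expansions of \eqref{basic} with $c'_{w*u}=\overline{\chi(u)}$, where $\chi$ is a character of $U$ that is not defined by any $\delta\in P_m$.
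\end{Rmk}

\section{The Isomorphism and Its Inverse}

By \eqref{equiv} and Lemma \ref{line}(3), there are nonzero constants $\nu(w,A)$ with
\[
\rho_D(A)^{-1}v_w=\overline{\nu(w,A)}\,v_{wA}\qquad(w\in\mathcal W,\ A\in\Gamma).
\]
They satisfy $\nu(w,AA')=\nu(w,A)\nu(wA,A')$, and $\nu_w=\nu(w,\cdot)$ is the character by which $\Gamma_w$ acts on $v_w$. Choose representatives for $\mathcal W/\Gamma$. A tuple in $\bigoplus_{w\in\mathcal W/\Gamma}\mathrm A(\Gamma_w,k,\nu_w)$ extends uniquely to a family $(f_w)_{w\in\mathcal W}$ with
\begin{equation}\label{family}
f_w|_kA=\nu(w,A)f_{wA}\qquad(A\in\Gamma).
\end{equation}
We say that the tuple satisfies the \emph{$\epsilon$-condition} if, for each modulus $m$ and each pencil $\Pi$ at $m$,
\[
\sum_{w\in\Pi}c_wv_{w,m}=0\ \text{ in }\C[E_m^g]\quad\Longrightarrow\quad\sum_{w\in\Pi}\overline{c_w}\,f_w=0.
\]
By \eqref{family}, it is enough to check one pencil in each $\Gamma$-orbit. Let $\mathrm A^\epsilon(D,k)$ be the space of tuples satisfying the $\epsilon$-condition.

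For $w$ of type $\ft$ we have $\one_{P_\ft}v_w=v_w\prod_{\ft'}(1-\one_{H_{\ft'}})$, where $\ft'$ runs over all contractions of $\ft$. Lemma \ref{product} expands this into a combination $\sum c_{w'}v_{w'}$, and we put $f^\circ_w=\sum\overline{c_{w'}}f_{w'}$.

\begin{Thm}\label{main}
Let $D$ be any discriminant form, let $g\ge1$ and let $k\in\frac12\Z$. The twisted component sums
\[
f_w=\langle F,v_w\rangle=\sum_{\delta\in D^g}\overline{v_w(\delta)}\,F_\delta
\]
define an isomorphism $\phi_D\colon\Ainv(k,\rho_D)\to\mathrm A^\epsilon(D,k)$. Its inverse is as follows. Each $\delta\in D^g$ lies in $P_\ft$ for exactly one type $\ft$, and
\begin{equation}\label{inverse}
F_\delta=\frac1{|\Aut(D)\delta|\,|\mathcal W_\ft|}\sum_{w\in\mathcal W_\ft}v_w(\delta)\,f_w^\circ.
\end{equation}
\end{Thm}
\begin{proof}
If $F\in\Ainv(k,\rho_D)$, then $f_w|_kA=\langle F,\rho_D(A)^{-1}v_w\rangle$, which gives \eqref{family}. The $\epsilon$-condition is clear. By Proposition \ref{span}, $\phi_D$ is injective.

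Conversely, let $(f_w)\in\mathrm A^\epsilon(D,k)$. By Theorem \ref{relations}, $\sum\overline{c_w}f_w=0$ for every relation $(c_w)$. By Propositions \ref{invariant} and \ref{span}, there is therefore a unique function $F$ with values in $\C[D^g]^{\Aut(D)}$ such that $\langle F,v_w\rangle=f_w$ for all $w$. Its components are constant linear combinations of the $f_w$, so they have the required analytic properties. For $A\in\Gamma$,
\[
\langle F|_kA,v_w\rangle=\nu(w,A)f_{wA}=\langle\rho_D(A)F,v_w\rangle .
\]
Both $F|_kA$ and $\rho_D(A)F$ are $\Aut(D)$-invariant, so they are equal. Hence $\phi_D$ is surjective.

It remains to prove \eqref{inverse}. The type with all $X_m=\Z^g$ has $H_\ft=D^g$. A type of minimal size with $\delta\in H_\ft$ has $\delta\in P_\ft$, and by Lemma \ref{triangular} no other type does. For $\delta'\in P_\ft$, the map $w\mapsto\overline{v_w(\delta)}v_w(\delta')$ is a character of $\mathcal W_\ft$. It is trivial if $\delta'\in\Aut(D)\delta$.

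Suppose conversely that it is trivial, and let $w'$ be any chain. By Lemmas \ref{product} and \ref{triangular}, $\one_{H_\ft}v_{w'}$ either vanishes on $P_\ft$ or is a multiple of a Gaussian of type $\ft$. Thus $v_{w'}(\delta)=v_{w'}(\delta')$, and Proposition \ref{span} gives $\delta'\in\Aut(D)\delta$. Finally, $P_\ft$ is stable under $\Aut(D)$ by Proposition \ref{invariant}. Therefore
\[
\one_{\Aut(D)\delta}=\frac1{|\mathcal W_\ft|}\sum_{w\in\mathcal W_\ft}\overline{v_w(\delta)}\,\one_{P_\ft}v_w .
\]
Pairing $F$ with this identity gives \eqref{inverse}.
\end{proof}

\begin{Cor}
The map $\phi_D$ restricts to isomorphisms between the subspaces of holomorphic forms and between the subspaces of cusp forms. The theorem also holds for real analytic modular forms.
\end{Cor}
\begin{proof}
The $F_\delta$ and the $f_w$, $w\in\mathcal W$, span the same $\Gamma$-stable space of functions, and the proof is linear algebra at each point of the upper half space.
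\end{proof}

\section{The $\epsilon$-Condition in Degree One}

From now on $g=1$, so an $m$-lattice is any sublattice of index $m$ in $\Z^2$. An entry $(W_m,\theta_m)$ has a basis $(a,b),(0,d)$ with $a,d>0$, $ad=m$ and $\theta_m(a,b)=0$. To see this, let $m$ be marked. If $\theta_m(0,d)=0$, then replacing $b$ by $b+d$ changes $\theta_m(a,b)$. If $\theta_m(0,d)=1$, then $\theta_m(a,b)=\theta_m(a,b+d)$, and this value is $0$ because $\theta_m$ vanishes on a nonzero class modulo $2W_m$. By \eqref{transl} we can take, for $x\in E_m$,
\begin{equation}\label{explicit}
\begin{aligned}
v_{w,m}(ax)&=e(-ab\,q(x))&&\text{if }\theta_m(0,d)=0,\\
v_{w,m}(\tfrac a2\xi_m+ax)&=e\big(-ab\,q(x)-\tfrac{ab}2(\xi_m,x)\big)&&\text{if }\theta_m(0,d)=1,
\end{aligned}
\end{equation}
and $v_{w,m}=0$ elsewhere. In the second case $a$ is even and $h_m=a/2$.

For marked $m$, write $E_m$ as an orthogonal sum of cyclic forms $tx^2/2m$ with odd integers $t$, and let $t_m$ be the sum of these integers. Put
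\[
\vartheta_{w,m}(\tau)=\sum_{x\in\Z+\frac12\theta_m(0,d)}e\Big(\frac{x^2}2\cdot\frac{a\tau+b}d\Big).
\]

\begin{Prop}\label{multiplier}
Let $A\in\Gamma_w$. For each odd prime $p$ dividing $|D|$, let $\lambda_p\in\mathbb F_p^\times$ be either eigenvalue of $A$ modulo $p$. Then
\[
\nu_w(A)=\prod_{p\text{ odd}}\left(\frac{\lambda_p}{|D_p|}\right)\prod_{m\text{ marked}}\left(\frac{\vartheta_{w,m}|_{1/2}A}{\vartheta_{w,m}}\right)^{t_m}.
\]
\end{Prop}
\begin{proof}
The eigenvalues lie in $\mathbb F_p$, since $A$ preserves the line $W_p/p\Lambda$, and they are inverse to each other. We compute the action of $A$ on each $v_{w,m}$.

Let $m$ be unmarked. After conjugating in $\Gamma$, we may assume that $b=0$ and $d\mid a$. Then $A$ lies over $\Gamma_0(a/d)$, and $v_{w,m}$ is the characteristic function of the isotropic subgroup $aE_m$. It is thus the image of $\one_{\{0\}}$ under the standard equivariant map $\C[E']\to\C[E_m]$, where $E'=dE_m/aE_m$ has level dividing $a/d$. By \cite{S1}, a matrix in $\Gamma_0(a/d)$ with upper left entry $\alpha$ acts on $\one_{\{0\}}$ by $\left(\frac\alpha{|E'|}\right)e((\alpha-1)\,\mathrm{oddity}(E')/8)$. For $p=2$ this is $1$, because $|E'|$ is a square and the oddity is divisible by $4$. For odd $p$ it is $\left(\frac{\lambda_p}{|E_m|}\right)$, because $|E_m|/|E'|$ is a square.

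Let $m$ be marked. The Gaussian is a tensor product over the cyclic summands, so we may assume that $E_m$ is cyclic. If $t=1$, the series $\Theta=\sum_{n\in\Z}e(n^2\tau/2m)\one_{\{n\bmod m\}}$ has weight $\frac12$ for $\rho_{E_m}$. By \eqref{explicit}, $\langle\Theta,v_{w,m}\rangle$ is a nonzero multiple of $\vartheta_{w,m}$, which gives the formula. The automorphism $\zeta\mapsto\zeta^t$ of the field of $2$-power roots of unity carries this representation and its Gaussian to those for general $t$; here we use Milgram's formula $e(r/8)\sqrt{|D|}=\sum_\gamma e(q(\gamma))$. It raises the character to the power $t$.
\end{proof}

We turn to the pencils at $m$. If $pm$ is a modulus and $W_{pm}\ne pW_{m/p}$, then these two lattices generate $W_m$ and determine $\theta_m$. The pencil has one member and imposes no condition. So assume that $W_{pm}=pW_{m/p}$, or that $pm$ is not a modulus. Now let $(a,b),(0,d)$, with $ad=m/p$, be a basis of $W_{m/p}$. Put $n=4$ if $m$ is marked and $n=p$ otherwise. The candidates for the entry at $m$ are:
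\begin{itemize}
\item for $j\in\Z/n\Z$, the lattice with basis $(a,b+jd),(0,pd)$, with $\theta_m=0$ on both vectors;
\item for $j=\infty$, the lattice with basis $(pa,pb),(0,d)$, with $\theta_m=0$ on both vectors;
\item for marked $m$ and $j=\infty'$, the last lattice, with $\theta_m(2a,2b)=0$ and $\theta_m(0,d)=1$.
\end{itemize}
All of them belong to the pencil unless $m/2$ or $2m$ is marked. In that case the requirements $\theta_{m/2}(W_m)=0$ and $\theta_{2m}(2W_m)=0$ exclude some of them. Write $f_j$ for the form attached to the member $j$.

The function $\bar q=\frac mpq$ descends to $\bar E_m=E_m/pE_m$. Define the set of \emph{missing values}
\[
S_m=\tfrac1n\Z/\Z\ \setminus\ \bar q\big(\bar E_m\setminus\{0,\xi_m\}\big).
\]

\begin{Prop}\label{epsilon}
The $\epsilon$-condition for the above pencil consists of the equations
\begin{equation}\label{eps}
\frac1n\sum_{j\bmod n}e(-js)f_j=\one_{s=0}\,f_\infty+\one_{s=\bar q(\xi_m)}\,e(ab\,q(\xi_m))f_{\infty'}\qquad(s\in S_m),
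\end{equation}
where the last term is present only for marked $m$. If some candidates are excluded, it consists of the linear combinations of these equations that do not involve them.
\end{Prop}
\begin{proof}
By \eqref{explicit}, the Gaussian of the candidate $j$ is supported on $aE_m$ and has the form $ax\mapsto e(-ab\,q(x))\psi_j(x)$. Here $\psi_j$ is the function on $\bar E_m$ given by
\[
\psi_j=e(-j\bar q)\quad(j\in\Z/n\Z),\qquad\psi_\infty=\one_{\{0\}},\qquad\psi_{\infty'}=e(ab\,q(\xi_m))\one_{\{\xi_m\}}.
\]
The function $\frac1n\sum_je(js)\psi_j$ is the characteristic function of $\bar q^{-1}(s)$. After removing the points $0$ and $\xi_m$ by means of $\psi_\infty$ and $\psi_{\infty'}$, we are left with functions of disjoint support. The relations are thus spanned by the vanishing of those with $s\in S_m$. Conjugating the coefficients gives \eqref{eps}.
\end{proof}

For unmarked $m$, the set $S_m$ is everything if $E_m=0$. It consists of $0$ and one square class if $E_m$ has rank $1$, and it is $\{0\}$ if $\bar E_m$ is an anisotropic plane. In all other cases $\bar E_m$ contains a hyperbolic plane and $S_m$ is empty. For marked $m$, the space $\bar E_m$ has an orthogonal basis with norms $\pm\frac14$ and sum $\xi_m$. Then $S_m$ consists of the values that are not the sum of a nonempty proper subfamily of these norms. This gives the following.

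\begin{Cor}\label{free}
If $\bar E_m$ is isotropic for every unmarked modulus and has rank at least $5$ for every marked modulus, then
\[\Ainv(k,\rho_D)\simeq\bigoplus_{w\in\mathcal W/\Gamma}\mathrm A(\Gamma_w,k,\nu_w).\]
\end{Cor}

\begin{Rmk}
Suppose that $D$ has square-free exponent. The chain $w_0$ with Gaussian $\one_D$ has stabilizer lying over $\Gamma^0(N)$, whose index is $|\mathcal W|$. So there is one orbit, and the tuple amounts to the single form $f(\tau)=\sum_\gamma F_\gamma(N\tau)=\sum_l c(l)e(l\tau)$ on $\Gamma_0(N)$. Up to a constant, this is the map of \cite{Z3}.

For the pencil at $p$ through $w_0$, the left side of \eqref{eps} is the sum of the terms $c(l)e(l\tau/N)$ for which $l/N\in\Q/\Z$ has $p$-component $s$. For the discriminant forms of \cite{Z3}, the equations with right side zero are Kohnen's plus condition and the sign conditions at the components $p^{\pm1}$. For an anisotropic component $p^{\pm2}$, the equation with $s=0$ takes the place of the condition $f|Y(p)=-f$.
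\end{Rmk}

\section{Some Examples}

We write $\mathrm A(M,k)$ for the weakly holomorphic forms of weight $k$ and trivial character on $\Gamma_0(M)$, with the theta multiplier in half-integral weight. Let $U(m)$ denote $(\Z/m\Z)^2$ with $q(x,y)=xy/m$.

First take $D=2^{+1}_1\oplus U(4)$ and $2k\equiv1\bmod4$. The modulus $2$ is marked and $4$ is not. There are twelve chains, in two orbits of six, according as $W_4\neq2\Lambda$ or $W_4=2\Lambda$. The set $S_4$ is empty. The first orbit carries no condition, and the second carries exactly the condition for $2^{+1}_1$, which describes Kohnen's plus space $\mathrm A^+(4,k)$. Hence
\[
F\mapsto\Big(\sum_{\gamma\in D}F_\gamma(4\tau),\ \sum_{\gamma\in D[2]}F_\gamma(4\tau)\Big)
\]
is an isomorphism $\Ainv(k,\rho_D)\simeq\mathrm A(4,k)\oplus\mathrm A^+(4,k)$.

Next take $D=\Z/p^2\Z$ with $q(x)=x^2/p^2$, where $p$ is odd and $k$ is even. There are again two orbits, giving the sums of the components over $D$ and over $pD$. Since $E_p=0$, the condition at $p$ says that the second sum has level one. The condition at $p^2$ determines the second sum from the first and imposes a sign condition. So $F\mapsto\sum_\gamma F_\gamma(p^2\tau)$ identifies $\Ainv(k,\rho_D)$ with the space of $\sum c(l)e(l\tau)\in\mathrm A(p^2,k)$ such that
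\[
c(l)=0\ \text{ if }\left(\frac lp\right)=-1,\qquad\sum_{p\mid l}c(l)e(l\tau/p^2)\in\mathrm A(1,k).
\]

Finally take $D=U(p)\oplus U(p^2)\oplus\dots\oplus U(p^n)$, for any prime $p$, and $k$ even. The chains are the $(p+1)^n$ walks of length $n$ from the origin of the Bruhat--Tits tree. All multipliers are trivial and Corollary \ref{free} applies. For $n=3$ there are four orbits, with stabilizers $\Gamma_0(p^3)$, $\Gamma_0(p^2)$, $\Gamma_0(p)\cap\Gamma^0(p)$ and $\Gamma_0(p)$. Rescaling the variable in the third summand gives
\[
\Ainv(k,\rho_D)\simeq\mathrm A(p^3,k)\oplus\mathrm A(p^2,k)\oplus\mathrm A(p^2,k)\oplus\mathrm A(p,k).
\]

For general $n$, the sequence of distances from the origin is constant on orbits, so $|\mathcal W/\Gamma|\geq\binom n{\lfloor n/2\rfloor}$. The Gaussians are linearly independent and $\nu_w=1$, so the $\Gamma$-fixed subspace of $\C[D]^{\Aut(D)}$ has dimension $|\mathcal W/\Gamma|$. Multiplication by a nonzero form in $\mathrm A(1,k)$ embeds this subspace in $\Ainv(k,\rho_D)$. Consequently, fewer than $|\mathcal W/\Gamma|$ constant linear combinations of the components can never determine $F$. For these $D$, the number of scalar-valued forms in Theorem \ref{main} is the least possible.

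\end{document}
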